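\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}\newtheorem*{defn}{Definition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Pr{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Ex{\mathbb{E}}
\def\D{\mathcal{D}}
\def\one{\mathbf{1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Glauber dynamics with a very small bias]{Zero-temperature Glauber dynamics on $\Z^d$ with a stretched exponentially small bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

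\begin{abstract}
In zero-temperature Glauber dynamics on $\Z^d$, each spin repeatedly adopts the majority state of its neighbours. Start from independent spins, each `$+$' with probability $p$, and let $p_c(\Z^d)$ be the threshold above which every spin is eventually `$+$'. It is conjectured that $p_c(\Z^d)=1/2$ for all $d\ge2$, and Morris showed that $p_c(\Z^d)\le 1/2+O\big(\sqrt{(\log d)/d}\,\big)$. We prove that $p_c(\Z^d)\le 1/2+e^{-c\sqrt d}$ for an absolute constant $c>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When a disordered ferromagnet is suddenly cooled, an arbitrarily small initial excess of one spin is expected to decide which phase takes over. For the Ising model on $\Z^d$ this has not been proved in any dimension, even at temperature zero. In this paper we show that, in high dimensions, an excess of $e^{-c\sqrt d}$ is enough.

The model is as follows. Every vertex of $\Z^d$ carries a spin in $\{+1,-1\}$ and is updated at the times of its own Poisson process of rate one. At an update it takes the sign held by the majority of its $2d$ neighbours, and a fair coin settles ties. This is \emph{zero-temperature Glauber dynamics}. Initially the spins are independent, and each is `$+$' with probability $p$. The system \emph{fixates at} `$+$' if every vertex is `$+$' from some (vertex-dependent) time onwards, and we write
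$$p_c(\Z^d)\;:=\;\inf\big\{p\,:\,\Pr(\Z^d\textup{ fixates at `$+$'})=1\big\}.$$
Symmetry gives $p_c(\Z^d)\ge1/2$, and a theorem of Arratia~\cite{Arr} implies that $p_c(\Z)=1$. The central problem in the area is the following.

\begin{conj}[Folklore]\label{folklore}
If $d\ge2$, then $p_c(\Z^d)=1/2$.
\end{conj}

Fontes, Schonmann and Sidoravicius~\cite{FSS} proved that $p_c(\Z^d)<1$ for every $d\ge2$. Morris~\cite{Mor} then showed that $p_c(\Z^d)\to1/2$, and more precisely that
$$p_c(\Z^d)\;\le\;\frac12+10^5\sqrt{\frac{\log d}{d}}\,.$$
As far as we know, this bound has not been improved. For a recent account see Gheissari and Sly~\cite{GS}, who extend the result of~\cite{FSS} on $\Z^2$ to all temperatures below the critical one. Morris compares the dynamics with majority bootstrap percolation, in which spins may only change to `$-$'. The scale $\sqrt{(\log d)/d}$ is natural for that comparison: Balogh, Bollob\'as and Morris~\cite{Maj} showed that on the hypercube the bootstrap threshold differs from $1/2$ by this order.

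More is known on regular trees. Howard~\cite{How} proved that the threshold exceeds $1/2$ when the degree is three, and Caputo and Martinelli~\cite{CM} that it tends to $1/2$ as the degree grows. Closest in spirit to our work is a theorem of Kanoria and Montanari~\cite{KM} on \emph{synchronous} majority dynamics on the $k$-regular tree. They showed that each of a bounded number of rounds multiplies a small bias by a factor of order $\sqrt k$, and deduced that the critical bias decays faster than any power of $k$. Their method rests on an exact recursion on the tree.

Our main result is the following.

\begin{thm}\label{main}
There is a constant $c>0$ such that, for every $d\in\N$,
$$p_c(\Z^d)\;\le\;\frac12\,+\,e^{-c\sqrt d}.$$
\end{thm}

We stress that Theorem~\ref{main} does not establish Conjecture~\ref{folklore} for any fixed $d$. We follow the amplification of the bias for a constant length of time, and heuristically (see Section~\ref{sketch}) the amplification in that time really is $e^{\Theta(\sqrt d)}$. A better exponent seems to require control of the nearly unbiased process at large times.

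The proof has two main ingredients. The first is a Gaussian concentration inequality for local functions of the configuration at small constant times. The second is a lower bound of $e^{\Omega(\sqrt d)}$ on the expected number of spins affected by a single initial spin. As in~\cite{Mor}, we conclude with a bootstrap argument and the theorem of~\cite{FSS}.

In Section~\ref{sketch} we collect the results we quote and outline the argument. The concentration inequality is proved in Section~\ref{coupling}, and in Section~\ref{growth} we use it to show that the bias grows to a constant. Section~\ref{after} takes us from there to consensus on a large torus, and Section~\ref{proofsec} contains the proof of Theorem~\ref{main}.

\section{Damage spreading}\label{sketch}

We shall use the theorem of Fontes, Schonmann and Sidoravicius in the quantitative form recorded in~\cite[Theorem~2]{Mor}.

\begin{thm}[Fontes, Schonmann and Sidoravicius~\cite{FSS}]\label{FSSthm}
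There is a constant $\eps_0>0$ for which the following holds. Let $d\ge2$ and $L\in\N$, and tile $\Z^d$ by blocks of side $L$, indexed by $\Z^d$. Suppose that the initial configuration is constant on blocks, and that every block is `$+$' with the same probability, greater than $1-\eps_0(2L)^{-d^2}$. Suppose also that blocks whose indices are at pairwise $\ell^\infty$-distance at least $2$ have independent states. Then almost surely the system fixates at `$+$'.
\end{thm}

Until Section~\ref{proofsec} we work on the torus $\T=(\Z/n\Z)^d$, where $n=5\cdot2^d$, and we assume that $1/2\le p\le3/4$. Write $o$ for the origin, $\Gamma(x)$ for the neighbourhood of $x$, and $A$ for the adjacency matrix. The graph $\T$ is bipartite, and two vertices at distance two have at most two common neighbours. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(\T)$.

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. We fix a sufficiently small absolute constant $t_0>0$, and take $d$ large in terms of $t_0$. \emph{The constants $C$ and $c$ never depend on $t_0$.}

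Let $\sigma_t$ be the configuration at time $t$, and call $h_t=A\sigma_t$ the \emph{field}. Its values are even integers. We give each vertex $x$ four independent Poisson clocks of rate $1/2$. When the \emph{weak up-clock} rings, the spin of $x$ is set to `$+$' if $h(x)\ge0$, and when the \emph{strict up-clock} rings, it is set to `$+$' if $h(x)>0$. Otherwise the ring has no effect. The two \emph{down-clocks} are defined symmetrically. This produces the correct flip rates.

The \emph{noise} $\omega$ consists of $\sigma_0$ and the clocks, and $\Pr$ denotes its law. The construction is monotone: raising an initial spin or adding an up-ring can only raise $\sigma_t$, and adding a down-ring can only lower it. A vertex is \emph{silent} if none of its clocks rings in $[0,t_0]$.

Set $m(t)=\Ex\,\sigma_t(o)$ and $\mu(t)=\Ex\sgn h_t(o)$, where $\sgn0=0$. Both vanish at $p=1/2$ and are non-decreasing in $p$, and
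\begin{equation}\label{ode}
m'(t)\;=\;\mu(t)-m(t).
\end{equation}
Run the dynamics twice with the same noise, except that $\sigma_0(o)$ is set to `$+$' in one copy and to `$-$' in the other. The set $\D_t$ on which the copies differ at time $t$ is called the \emph{damage}. By the Margulis--Russo formula and translation invariance,
\begin{equation}\label{russo}
\frac{\partial}{\partial p}\,m(t)\;=\;2\,\Ex|\D_t|.
\end{equation}

We need three standard facts about point processes (see~\cite[Chapter~4]{LP} for the first and~\cite[Chapters~II and~VI]{Bre} for the others).
\begin{itemize}
\item \emph{Mecke's formula.} If $\Pi$ is a Poisson process with finite diffuse intensity $\nu$, and $f\ge0$, then $\Ex\sum_u f(u,\Pi)=\int\Ex f(u,\Pi\cup u)\,d\nu^{\otimes j}(u)$. The sum is over $j$-tuples $u$ of distinct points of $\Pi$.
\item \emph{Watanabe's theorem.} Counting processes with no common jumps, and with constant intensities relative to a filtration, are independent Poisson processes relative to that filtration.
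\item \emph{The entropy formula.} Let $\Q$ be a law for the noise on $[0,t_0]$ such that $d\Q/d\Pr$ is bounded above and away from zero. Under $\Q$, each clock $a$ has a predictable intensity $r_a(s)/2$. With $\varphi(r)=r\log r-r+1$, the relative entropy satisfies
\begin{equation}\label{entropy}
H(\Q\,|\,\Pr)\;=\;H(\Q_0\,|\,\Pr_0)+\frac12\sum_a\Ex_\Q\int_0^{t_0}\varphi(r_a(s))\,ds,
\end{equation}
where $\Q_0$ and $\Pr_0$ are the laws of $\sigma_0$.
\end{itemize}

We can now outline the proof. While the bias is small, the field should have fluctuations of order $\sqrt d$, so each vertex should have about $\sqrt d$ neighbours with field exactly zero. Damage passes to any such neighbour at constant rate. Hence $|\D_t|$ should grow like $e^{\Theta(t\sqrt d)}$, and by~\eqref{russo} so should the bias. The difficulty is that we must follow about $\sqrt d$ generations of damage, on a graph with many short cycles, and the process amplifies errors as quickly as it amplifies the bias.

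The way around this is that damage is stable in $\ell^2$, although it is unstable in $\ell^1$. Suppose that many neighbours of a vertex are about to flip. Then monotonicity shows that, whatever the past, its field takes any given value after a further time $\tau$ with probability $O(1/\sqrt{d\tau})$. This gives a linear inequality for the probabilities of damage, driven by $A/\sqrt d$, and powers of that matrix grow slowly on localised vectors. An entropy argument converts this into concentration. Concentration in turn shows that many neighbours are about to flip, and continuity in time closes the circle.

We then show that almost every vertex has enough neighbours with field zero in almost every time window of length $\Theta(1/\sqrt d)$. Finally we count paths of damage, using only clock rings which have no effect on the undamaged process.

\section{A coupling up to time $t_0$}\label{coupling}

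The aim of this section is the concentration inequality of Lemma~\ref{conc}. Call a vector \emph{local} if it is supported in a ball of radius $5$.

\begin{lemma}\label{ball}
If $v$ is local and $\ell\ge0$, then $\|A^\ell v\|\le C(6\sqrt d)^\ell\sqrt{\ell!}\,\|v\|$.
\end{lemma}

\begin{proof}
Let $v$ be supported within distance $\rho$ of $y$. A vertex at distance $j$ from $y$ has at most $2j$ neighbours at distance $j-1$, and its other neighbours are at distance $j+1$. Split $Av$ into the contributions of outward and of inward steps. By Cauchy--Schwarz, each has squared norm at most $2d\cdot2(\rho+1)\|v\|^2$. Thus $\|Av\|\le4\sqrt{d(\rho+1)}\,\|v\|$. Now iterate, and use $(5+\ell)!/5!\le2^{5+\ell}\ell!$.
\end{proof}

Next we prove two anticoncentration bounds for the field. The first is Erd\H{o}s's argument~\cite{Erd} for the Littlewood--Offord problem.

\begin{lemma}\label{LO}
If $t\le t_0$, then $\Pr(h_t(x)=k)\le C/\sqrt d$ for all $x$ and $k$.
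\end{lemma}

\begin{proof}
The set $Y$ of silent neighbours of $x$ has size at least $d$, except with probability $e^{-cd}$. Condition on the clocks and on the initial spins outside $Y$. Raising a spin in $Y$ strictly increases $h_t(x)$, so the event $h_t(x)=k$ is an antichain in $\{\pm1\}^Y$. By the LYM inequality, its probability is at most the largest atom of $\textup{Bin}(|Y|,p)$.
\end{proof}

The second bound holds from any starting point. Say that $z$ is \emph{unstable} if $\sigma(z)h(z)<0$, and that $x$ is \emph{stiff} if it has fewer than $d/8$ unstable neighbours. Set $\kappa(\tau)=(1+d\tau)^{-1/2}$.

\begin{lemma}\label{cond}
For the dynamics started from any fixed configuration, and for all $x$, $k$ and $\tau\le t_0$,
$$\Pr\big(h_\tau(x)=k\big)\;\le\;C\kappa(\tau)+2d\int_0^\tau\Pr(x\textup{ is stiff at time }s)\,ds.$$
\end{lemma}

\begin{proof}
We may assume that $\tau\ge1/d$. Let $N$ be the number of strict up-rings in $\Gamma(x)\times[0,\tau]$, a Poisson variable with mean $d\tau$, and let $F=\one[h_\tau(x)>k]$. By Mecke's formula,
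$$\frac12\sum_{z\in\Gamma(x)}\int_0^\tau\Ex\big[F(\omega\cup(z,s))-F(\omega)\big]\,ds\;=\;\Cov(F,N)\;\le\;\frac{\sqrt{d\tau}}2,$$
where $(z,s)$ is an added strict up-ring. The difference in brackets is non-negative. It equals $1$ if $h_\tau(x)=k$, no clock of $z$ rings in $[0,\tau]$, and $z$ is an unstable `$-$' at time $s$. Indeed, the added ring then turns $z$ to `$+$' until time $\tau$, and it lowers no spin.

Adding the symmetric bound for down-rings gives $\Ex\big[\one[h_\tau(x)=k]\,V\big]\le2\sqrt{d\tau}$, where
$$V=\int_0^\tau\big|\{z\in\Gamma(x):z\textup{ is unstable at time $s$ and has no ring in }[0,\tau]\}\big|\,ds.$$
Since $t_0$ is small, at most $d/16$ neighbours of $x$ have a ring in $[0,\tau]$, except with probability $e^{-cd}$. If this holds and $x$ is stiff for at most half of $[0,\tau]$, then $V\ge d\tau/32$. By Markov's inequality,
$$\Pr(h_\tau(x)=k)\le\frac{64}{\sqrt{d\tau}}+e^{-cd}+\frac2\tau\int_0^\tau\Pr(x\textup{ is stiff at time }s)\,ds,$$
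and the lemma follows.
\end{proof}

Return to the Bernoulli initial state, and set $\beta(t)=\int_0^t\Pr(o\textup{ is stiff at time }s)\,ds$. Call $t\in[0,t_0]$ \emph{admissible} if $\beta(t)\le\exp(-\sqrt{t_0}\,d)$. We shall see in Lemma~\ref{conc} that every $t\le t_0$ is admissible.

\begin{defn}
A \emph{coupling} is a pair of noises $(\omega,\omega')$ on $[0,t_0]$, adapted to a common filtration, such that $\omega$ has law $\Pr$ and its clocks are Poisson relative to that filtration. We also require that two different clocks never ring simultaneously, whether in the same noise or not.
\end{defn}

Given a coupling, let $\sigma$ and $\sigma'$ be the resulting processes, with fields $h$ and $h'$. Let $U_x$ be the first time at which the noises differ at $x$, so that $U_x=0$ if the initial spins differ. Let $T_x\le U_x$ be the first time at which either the noises or the spins differ at $x$. Write $b_x$ and $e_x$ for the laws of $U_x$ and $T_x$, restricted to $[0,t_0]$. Write $b[t]$ and $e[t]$ for the vectors $(\Pr(U_x\le t))_{x\in\T}$ and $(\Pr(T_x\le t))_{x\in\T}$. Finally, set
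$$(\kappa*e_x)(t)=\int_{[0,t]}\kappa(t-r)\,e_x(dr)\qquad\textup{and}\qquad N_Y(t)=|\{y\in Y:T_y\le t\}|,$$
and define $\kappa*b_x$ in the same way.

\begin{lemma}\label{damage}
Let $t$ be admissible. The following hold for every coupling.
\begin{itemize}
\item[$(a)$] If $Y\subset\Gamma(x)$, and $\Lambda_1,\Lambda_2,\ldots$ are fixed sets of size at most four, then
$$\Pr\Big(h_t(x)\in\bigcup_{j=1}^{N_Y(t)}\Lambda_j\Big)\;\le\;C\sum_{y\in Y}(\kappa*e_y)(t)+d^{-10}.$$
\item[$(b)$] $(\kappa*e_y)(t)\le(\kappa*b_y)(t)+Cd^{-1}(Ae[t])(y)+d^{-10}$ for every $y$.
\item[$(c)$] $e[t]\le b[t]+M_t\,b[t]+d^{-10}$ coordinatewise. Here $M_t$ is a symmetric non-negative matrix, not depending on the coupling, such that $\|M_tv\|\le C\sqrt t\,\|v\|$ for all local $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho_j$ be the $j$th smallest of the times $(T_y)_{y\in Y}$. This is a stopping time, and $N_Y(t)\ge j$ if and only if $\rho_j\le t$. Applying Lemma~\ref{cond} from time $\rho_j$, we get
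$$\Pr\big(\rho_j\le t,\;h_t(x)\in\Lambda_j\big)\;\le\;C\,\Ex\big[\one[\rho_j\le t]\,\kappa(t-\rho_j)\big]+8d\,\beta(t).$$
Summing over $j\le2d$ gives $(a)$, with the smaller error term $16d^2\beta(t)$.

If $T_x<U_x$, then a clock of $x$ rings in $\omega$ at time $T_x$, and the two fields at $x$ have different values of $\sgn$ just beforehand. Now $\sgn h_s(x)\ne\sgn h_s'(x)$ implies that $N_{\Gamma(x)}(s)\ge1$ and $|h_s(x)|\le2N_{\Gamma(x)}(s)$. Taking $\Lambda_1=\{0,\pm2\}$, and $\Lambda_j=\{\pm2j\}$ for $j\ge2$, we obtain
\begin{equation}\label{linear}
e_x(ds)\;\le\;b_x(ds)+C\Big(\sum_{y\in\Gamma(x)}(\kappa*e_y)(s)+d^2\beta(t)\Big)ds\qquad\textup{on }[0,t].
\end{equation}
Since $\kappa(\tau)\le(d\tau)^{-1/2}$, we have $\int_0^s\kappa(r)\kappa(s-r)\,dr\le\pi/d$. So convolving~\eqref{linear} with $\kappa$ gives $(b)$.

Integrating~\eqref{linear} instead, we find that for $s\le t$,
$$e[s]\;\le\;b[t]+Cd^2\beta(t)+\frac{C}{\sqrt d}\int_0^s\frac{Ae[r]}{\sqrt{s-r}}\,dr.$$
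Iterating this inequality yields
$$e[t]\;\le\;\sum_{\ell\ge0}\gamma_\ell A^\ell\big(b[t]+Cd^2\beta(t)\big),\qquad\textup{where}\quad\gamma_\ell=\frac{(C\sqrt{t/d})^\ell}{(\ell/2)!}.$$
(The remainder after $\ell$ steps is at most $\gamma_\ell(2d)^\ell$, which tends to zero.) Set $M_t=\sum_{\ell\ge1}\gamma_\ell A^\ell$. By Lemma~\ref{ball} and the inequality $\sqrt{\ell!}\le2^{\ell/2}(\ell/2)!$, for local $v$ we have
$$\|M_tv\|\le C\sum_{\ell\ge1}(C\sqrt t)^\ell\|v\|\le C\sqrt t\,\|v\|.$$
Lastly $\sum_\ell\gamma_\ell(2d)^\ell\le2e^{Cdt}$, so the error term is at most $Cd^2\exp(Ct_0d-\sqrt{t_0}\,d)\le d^{-10}$.
\end{proof}

We turn this into concentration by Marton's method~\cite{Mar}. Our coupling of the clocks is the one underlying the variational formula of Budhiraja, Dupuis and Maroulas~\cite{BDM}.

\begin{lemma}\label{marton}
Let $\Q$ be as in~\eqref{entropy}, and set $H=H(\Q\,|\,\Pr)$. There is a coupling in which $\omega'$ has law $\Q$ and
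$$b_x(ds)\;\le\;a_x\delta_0(ds)+C\big(\sqrt{\lambda_x(s)}+\lambda_x(s)\big)\,ds,$$
where $\sum_xa_x^2\le H$ and $\sum_x\int_0^{t_0}\lambda_x(s)\,ds\le H$. Moreover, $\|b[t_0]\|\le C\sqrt H$.
\end{lemma}

\begin{proof}
Generate the two initial configurations one vertex at a time, coupling the two conditional laws maximally at each step. Let $a_x$ be the probability that they differ at $x$. Pinsker's inequality and the chain rule give $\sum_xa_x^2\le H(\Q_0\,|\,\Pr_0)$.

Now run the clocks of $\omega'$ according to $\Q$. Copy a ring of clock $a$ into $\omega$ with probability $\min\{1,1/r_a(s)\}$, and add further rings to $\omega$ at rate $(1-r_a(s))_+/2$. By Watanabe's theorem this is a coupling, and disagreements of clock $a$ occur at rate $|r_a(s)-1|/2$. Let $\lambda_x(s)$ be the sum of $\frac12\Ex_\Q\varphi(r_a(s))$ over the four clocks of $x$. The first claim follows from $|r-1|\le C(\sqrt{\varphi(r)}+\varphi(r))$, Jensen's inequality and~\eqref{entropy}. Since $\Pr(U_x\le t_0)\le1$, it implies that $\Pr(U_x\le t_0)\le a_x+C(\int\lambda_x)^{1/2}$, which gives the second.
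\end{proof}

The next observation is the usual duality between transport and concentration (see~\cite{BG}).

\begin{obs}\label{dual}
Let $F$ be a bounded function of the noise on $[0,t_0]$, and let $\alpha>0$ and $\alpha',\gamma\ge0$. Suppose that $\Ex_\Q F-\Ex F\le\alpha\sqrt H+\gamma H+\alpha'$ for every $\Q$ as in Lemma~\ref{marton}. If $u>0$ and $2\gamma u\le\alpha^2$, then
$$\Pr\big(F\ge\Ex F+\alpha'+u\big)\;\le\;\exp\big(-u^2/2\alpha^2\big).$$
\end{obs}

\begin{proof}
Let $\theta=u/\alpha^2$, and let $d\Q/d\Pr$ be proportional to $e^{\theta F}$. Since $\theta\gamma\le1/2$,
$$\log\Ex e^{\theta(F-\Ex F)}=\theta(\Ex_\Q F-\Ex F)-H\le\theta\alpha\sqrt H-H/2+\theta\alpha'\le\theta^2\alpha^2/2+\theta\alpha'.$$
Now apply Markov's inequality.
\end{proof}

Say that a function $F$ of the configuration is \emph{$v$-Lipschitz} if reversing the spin at $z$ always changes $F$ by at most $v(z)$.

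\begin{lemma}\label{conc}
Every $t\le t_0$ is admissible, and $\Pr(o\textup{ is stiff at time }t)\le Ce^{-cd}$. Moreover, if $v$ is local and $F$ is $v$-Lipschitz, then for every $u>0$,
\begin{equation}\label{gauss}
\Pr\big(|F(\sigma_t)-\Ex F(\sigma_t)|\ge u\big)\;\le\;C\exp\big(-cu^2/\|v\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $t$ is admissible. In the coupling of Lemma~\ref{marton}, Lemma~\ref{damage}$(c)$ gives, for every local $v\ge0$,
\begin{equation}\label{transport}
\ip v{e[t]}\;\le\;\ip{v+M_tv}{b[t]}+d^{-10}\|v\|_1\;\le\;C\|v\|\big(\sqrt H+1\big).
\end{equation}
Since $|\Ex_\Q F(\sigma_t)-\Ex F(\sigma_t)|\le\ip v{e[t]}$, we obtain~\eqref{gauss} by applying Observation~\ref{dual} to $\pm F$.

We claim next that there is an absolute constant $\eta\in(0,1)$ such that, for every $z$,
\begin{equation}\label{unstable}
\Pr\big(\sigma_t(z)h_t(z)\le-\eta\sqrt d\,\big)\;\ge\;1/8.
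\end{equation}
Using Lemma~\ref{LO}, choose $\eta$ so that $\Pr(|h_t(z)|<2\eta\sqrt d)\le1/10$. Consider the coupling in which $\omega'$ is $\omega$ with the initial spin of $z$ reversed, so that $b[t]=\one_z$. By Lemma~\ref{damage}$(c)$,
$$\Ex|h_t(z)-h_t'(z)|\le2\ip{\one_{\Gamma(z)}}{e[t]}\le2\|M_t\one_{\Gamma(z)}\|+1\le C\sqrt{t_0d}.$$
Let $E$ be the event that $z$ is silent, and that $h_t(z)$ and $h_t'(z)$ have the same sign and are both at least $\eta\sqrt d$ in absolute value. As $t_0$ is small, $\Pr(E)\ge1/2$. Both $E$ and the common sign are determined by the noise other than $\sigma_0(z)$. Given this noise, $\sigma_0(z)$ has the opposite sign with probability at least $1/4$, which proves~\eqref{unstable}.

Now let
$$F=\sum_{z\in\Gamma(o)}\min\Big\{1,\,\frac{(-\sigma(z)h(z))_+}{\eta\sqrt d}\Big\},$$
which is at most the number of unstable neighbours of $o$. By~\eqref{unstable}, $\Ex F(\sigma_t)\ge d/4$. Also $F$ is $v$-Lipschitz for $v=\one_{\Gamma(o)}+2(\eta\sqrt d)^{-1}A\one_{\Gamma(o)}$, and $\|v\|\le C\sqrt d$ by Lemma~\ref{ball}. By~\eqref{gauss}, $o$ is stiff at time $t$ with probability at most $Ce^{-cd}$.

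Finally, $\beta$ is continuous and non-decreasing with $\beta(0)=0$, so the admissible times form an interval $[0,t^*]$. We have just shown that $\beta(t^*)\le Ce^{-cd}$. This is strictly less than $\exp(-\sqrt{t_0}\,d)$, because $c$ does not depend on $t_0$. Hence $t^*=t_0$.
\end{proof}

In particular there is an absolute constant $K$, not depending on $t_0$, such that
\begin{equation}\label{var}
\Var\big(h_t(x)\big)\le K^2d\qquad\textup{for all }t\le t_0.
\end{equation}

\section{From a tiny bias to a constant bias}\label{growth}

This section is devoted to the following statement.

\begin{prop}\label{amplify}
There is a constant $c_*>0$ such that if $p=\frac12+e^{-c_*\sqrt d}$, then $m(t_0)\ge t_0/8$.
\end{prop}

Set $t_1=t_0/2$. In Lemmas~\ref{llt}--\ref{spread} we assume that the bias has stayed small, in the sense that
\begin{equation}\label{small}
m(s)\le K/\sqrt d\qquad\textup{for all }s\le t_1.
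\end{equation}
We shall deduce that the damage is large. A vertex is \emph{dormant} if it is silent and initially `$-$'; this has probability $(1-p)e^{-2t_0}\ge0.24$. The first step is a converse to Lemma~\ref{LO}.

\begin{lemma}\label{llt}
If $s\le t_1$, and $k$ is even with $|k|\le\sqrt d$, then for every $w$,
$$\Pr\big(w\textup{ is dormant and }h_s(w)=k\big)\;\ge\;c/\sqrt d.$$
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(w)$. For $z\in\Gamma$, consider the coupling in which the initial spin of $z$ is reversed, and mark the associated objects with a superscript $z$. Let
$$\pi_z=\Pr\big(w\textup{ and }z\textup{ are dormant, and }h_s(w)\le k<h^z_s(w)\big).$$

We first bound $\sum_z\pi_z$ from below. Condition on the clocks and on the initial spins outside the set $Y$ of silent neighbours of $w$. Generate the remaining spins by ordering $Y$ uniformly at random and making the first $J$ of them `$+$', where $J\sim\textup{Bin}(|Y|,p)$ is independent of the order. Let $f(j)$ be the value of $h_s(w)$ when exactly the first $j$ are `$+$', so that $f(j+1)\ge f(j)+2$. The conditional expectation of the number of dormant $z\in\Gamma$ with $h_s(w)\le k<h_s^z(w)$ equals
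$$\sum_j\Pr(J=j)\,(|Y|-j)\,\Pr\big(f(j)\le k<f(j+1)\big).$$
By~\eqref{var},~\eqref{small} and Chebyshev's inequality, there is an absolute constant $K'$ such that the following holds with unconditional probability at least $1/10$:
$$w\textup{ is dormant},\qquad|Y|\ge d,\qquad\big|J-p|Y|\big|\le K'\sqrt d,\qquad|f(J)-k|\le K'\sqrt d.$$
On this event, $f(j)\le k<f(j+1)$ for some $j$ within $2K'\sqrt d$ of $p|Y|$. For every such $j$ we have $\Pr(J=j)(|Y|-j)\ge c\sqrt d$. Hence $\sum_z\pi_z\ge c\sqrt d$.

For an upper bound, note that if the event defining $\pi_z$ holds and $h_s(w)\ne k$, then $h_s(w)=k-2j$ for some $1\le j\le N^z_{\Gamma\setminus\{z\}}(s)$. Since $b^z_y=0$ for $y\ne z$, Lemma~\ref{damage}$(a)$ and $(b)$ give
$$\pi_z\;\le\;\Pr\big(w\textup{ is dormant and }h_s(w)=k\big)+\frac Cd\ip{A\one_\Gamma}{e^z[s]}+Cd^{-9}.$$
By Lemma~\ref{damage}$(c)$, $\sum_ze^z[s]\le\one_\Gamma+M_s\one_\Gamma+2d^{-9}$. Also $\ip{A\one_\Gamma}{\one_\Gamma}=0$, because $\T$ is bipartite. The last two terms above therefore sum over $z$ to at most
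$$\frac Cd\,\|A\one_\Gamma\|\,\|M_s\one_\Gamma\|+1\;\le\;C\sqrt{t_0d}.$$
Thus $2d\,\Pr(w\textup{ is dormant and }h_s(w)=k)\ge(c-C\sqrt{t_0})\sqrt d$, and $t_0$ is small.
\end{proof}

Set $R=d^{0.04}$. For an interval $I\subset[t_1/2,t_1]$, define
$$G_I(x)\;=\;\frac1{|I|}\int_I\big|\{w\in\Gamma(x):w\textup{ is dormant and }|h_s(w)|\le R\}\big|\,ds.$$
By Lemma~\ref{llt}, $\Ex\,G_I(x)\ge2c_1R\sqrt d$ for an absolute constant $c_1\in(0,1)$. Say that $x$ is \emph{$I$-poor} if $G_I(x)<c_1R\sqrt d$. A \emph{window} is an interval $I\subset[t_1/2,t_1]$ of length
$$\delta\;:=\;\frac{1500}{c_1\sqrt d}.$$
We cannot rule out poor vertices altogether, but we can show that no vertex is adjacent to many of them. Let $q=\lceil d^{0.45}\rceil$.

\begin{lemma}\label{poor}
For every window $I$ and vertex $y$, the probability that $y$ has at least $q$ neighbours which are $I$-poor is at most $\exp(-d^{0.52})$.
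\end{lemma}

\begin{proof}
Fix $S\subset\Gamma(y)$ with $|S|=q$. Let $g$ be the restriction of $A\one_S$ to the vertices at distance two from $y$, and let $\tilde g$ be the restriction of $Ag$ to the vertices at distance three. Then $g\le2$ and $\|g\|_1\le2dq$, while $\tilde g\le6$ and $\|\tilde g\|^2\le Cd^2q$. Set
$$F=\sum_wg(w)\,\one[w\textup{ is dormant}]\,\frac1\delta\int_I\one\big[|h_s(w)|\le R\big]\,ds,$$
so that $F\le\sum_{x\in S}G_I(x)\le F+q$. We claim that, for every $\Q$ as in Lemma~\ref{marton},
\begin{equation}\label{poorclaim}
|\Ex_\Q F-\Ex F|\;\le\;C\sqrt{Hqd\log d}+CH+Cq\sqrt d.
\end{equation}

Use the coupling of that lemma. Disagreements about which vertices are dormant contribute at most $\ip g{b[t_0]}\le C\sqrt{Hqd}$.

Next, fix $s\in I$ and a vertex $w$ at distance two from $y$, and let $Y=\Gamma(w)\setminus\Gamma(y)$. If exactly one of $h_s(w)$ and $h_s'(w)$ lies in $[-R,R]$, then $h_s(w)$ is within $4+2N_Y(s)$ of $\{-R,R\}$. By Lemma~\ref{LO}, it is within $4$ of this set with probability at most $C/\sqrt d$. For the other possibilities we use Lemma~\ref{damage}$(a)$ and $(b)$, where $\Lambda_j$ consists of the even integers whose distance from $\{-R,R\}$ lies in $(2j+2,2j+4]$. Summing over $w$ with weights $g(w)$, we get a total of at most
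$$Cq\sqrt d+C\sum_z\tilde g(z)\,(\kappa*b_z)(s)+\frac Cd\ip{A\tilde g}{e[s]}.$$
By~\eqref{transport} and Lemma~\ref{ball}, the last term is at most $C\sqrt{qd}\,(\sqrt H+1)$. By Lemma~\ref{marton} and Cauchy--Schwarz, the middle term is at most
$$C\|\tilde g\|\sqrt H\,\Big(\kappa(s)+\Big(\int_0^s\kappa^2\Big)^{1/2}\Big)+CH\max_z\tilde g(z)\;\le\;C\sqrt{Hqd\log d}+CH.$$
Here we used $s\ge t_1/2$ and $\int_0^1\kappa^2=d^{-1}\log(1+d)$. Averaging over $s\in I$ proves~\eqref{poorclaim}.

If every vertex of $S$ is $I$-poor, then $F\le\Ex F-c_1qR\sqrt d+q$. By~\eqref{poorclaim} and Observation~\ref{dual}, applied to $-F$ with $u=c_1qR\sqrt d/2$, this has probability at most $\exp(-cqR^2/\log d)$. Since $qR^2\ge d^{0.53}$, a union bound over the at most $(2d)^q$ choices of $S$ completes the proof.
\end{proof}

We now pass from fields of size at most $R$ to fields which are exactly zero, using a discrete form of Tanaka's formula. Call a window $I$ \emph{calm} if $\mu\le d^{-0.05}$ throughout $I$, and set
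$$a_I(w)\;=\;\frac12\,\one[w\textup{ is dormant}]\int_I\one[h_s(w)=0]\,ds.$$

\begin{lemma}\label{tanaka}
Let $I$ be a calm window and let $x\in\T$. With probability at least $1-\exp(-d^{0.7})$ the following holds: if $x$ is dormant and not $I$-poor, then $\sum_{w\in\Gamma(x)}a_I(w)\ge5$.
\end{lemma}

\begin{proof}
Say that $w$ is \emph{regular} at time $s$ if it is not stiff, at most $Cd^{0.95}$ of its neighbours $z$ satisfy $|h_s(z)|\le d^{0.45}$, and
$$\Big|\sum_{z\in\Gamma(w)}\big(\sgn h_s(z)-\sigma_s(z)\big)\Big|\;\le\;Cd^{0.95}.$$
We first show that, for a suitable $C$ and each $s\in I$, this fails with probability at most $\exp(-d^{0.75})$.

Let $\chi(h)$ be $2-|h|d^{-0.45}$ truncated to $[0,1]$, and let $\psi(h)$ be $hd^{-0.45}$ truncated to $[-1,1]$. Then $|\sgn-\psi|\le\chi$. Consider the sums over $z\in\Gamma(w)$ of $\chi(h_s(z))$ and of $\psi(h_s(z))-\sigma_s(z)$. Their means are $O(d^{0.95})$, by Lemma~\ref{LO},~\eqref{small} and the fact that $I$ is calm. Both are $v$-Lipschitz for $v=2\cdot\one_{\Gamma(w)}+2d^{-0.45}A\one_{\Gamma(w)}$, and $\|v\|\le Cd^{0.55}$. The assertion now follows from Lemma~\ref{conc}.

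By Markov's inequality, outside an event of probability $3d^4\exp(-d^{0.75})$, the vertex $x$ is regular at the end of $I$, and all neighbours of $x$ are regular throughout $I$ apart from a set of times of measure $d^{-3}$.

Enlarge the natural filtration by revealing at time zero all the clocks of $x$ and of its neighbours. The remaining clocks are still Poisson. Suppose that $x$ is dormant, and let $W$ be the set of its dormant neighbours. Put $f(h)=e^{-|h|/R}$, and
$$\Phi(s)=\sum_{w\in W}f(h_s(w)),\qquad Z(s)=|\{w\in W:h_s(w)=0\}|.$$
Note that $\Phi$ changes only when a vertex at distance two from $x$ flips.

Let $w\in W$ be regular, and let $r^+$ and $r^-$ be the rates at which $h=h_s(w)$ jumps by $+2$ and $-2$. Then $d/8-1\le r^++r^-\le2d$ and $|r^+-r^-|\le Cd^{0.95}$. If $h\ne0$, the drift of $f(h)$ is
$$f(h)\Big[(r^++r^-)\Big(\cosh\frac2R-1\Big)-\sgn(h)(r^+-r^-)\sinh\frac2R\Big]\;\ge\;\frac{d}{5R^2}f(h),$$
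since $d^{0.95}=o(d/R)$. If $h=0$, the drift is at least $-4d/R$. At irregular times it is at least $-2d$. Also $\Phi\le Cd^{0.95}$ at the end of $I$, since $x$ is regular then. Hence, outside the exceptional event,
\begin{equation}\label{semi}
Cd^{0.95}\;\ge\;\frac d{5R^2}\int_I\Phi-\frac{5d}R\int_IZ+X,
\end{equation}
where $X$ is the increment over $I$ of the martingale part of $\Phi$.

A flip at $z$ changes $\Phi$ by at most $(3/R)\sum_{w\in W\cap\Gamma(z)}f(h_s(w))$, and this sum has at most two terms. So the jumps are at most $1$, and the predictable quadratic variation satisfies $\langle X\rangle\le(36d/R^2)\int_I\Phi$. The exponential supermartingale gives $\Ex\exp(-\theta X-\theta^2\langle X\rangle)\le1$ for $0<\theta\le1$. Taking $\theta=1/360$, we find that except with probability $\exp(-\theta d^{0.9})$,
$$X\;\ge\;-\frac d{10R^2}\int_I\Phi-d^{0.9}.$$
Together with~\eqref{semi}, this gives $\int_IZ\ge(50R)^{-1}\int_I\Phi-Cd^{-0.01}$. If $x$ is not $I$-poor, then $\int_I\Phi\ge\delta G_I(x)/e\ge1500R/e$, and so $\int_IZ\ge10$, as required.
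\end{proof}

We are ready to show that the damage is large. Set $k=\lfloor t_1/4\delta\rfloor$, which has order $\sqrt d$.

\begin{lemma}\label{spread}
$\Ex|\D_{t_1}|\ge2^k/5$.
\end{lemma}

\begin{proof}
A flip of a neighbour can alter $\sgn h(o)$ only if $|h(o)|\le2$, so $|\mu'|\le C\sqrt d$ by Lemma~\ref{LO}. Hence $\int_I\mu\ge cd^{-0.6}$ for every window $I$ which is not calm. On the other hand, $\mu\ge0$, and $\int_0^{t_1}\mu\le2K/\sqrt d$ by~\eqref{ode} and~\eqref{small}. So any family of disjoint windows has at most $Cd^{0.1}$ members which are not calm. We may therefore fix disjoint calm windows $I_1,\ldots,I_k$, in increasing order.

By a \emph{geodesic} we mean a path $\gamma=(x_0,\ldots,x_k)$ with $\dist(o,x_i)=i$ for each $i$. Call $\gamma$ \emph{open} if $o$ is dormant and the following hold for each $i\ge1$:
\begin{itemize}
\item $\sigma_0(x_i)=-1$, and there is exactly one ring at $x_i$ in $[0,t_0]$;
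\item this is a strict up-ring, at a time $s_i\in I_i$ with $h_{s_i}(x_i)=0$.
\end{itemize}
These rings have no effect on $\sigma$, so every vertex of an open geodesic stays `$-$'. If we change $\sigma_0(o)$ to `$+$', however, then by induction and monotonicity the field at $x_i$ is positive at time $s_i$. Thus $x_i$ becomes `$+$' and remains so. Hence $x\in\D_{t_1}$ whenever $Z_x$, the number of open geodesics ending at $x$, is positive.

\medskip
\noindent\underline{Claim 1}: $\sum_x\Ex Z_x\ge4^k/5$.
\smallskip

Adding a strict up-ring at a vertex whose field is zero does not change the process. So, by Mecke's formula,
$$\Pr(\gamma\textup{ is open})\;=\;\Ex\Big[\one[o\textup{ is dormant}]\prod_{i=1}^ka_{I_i}(x_i)\Big].$$
Let $E$ be the event that $o$ is dormant and not $I_1$-poor, and that the following hold for each $i\le k$ and each $y$ within distance $k$ of $o$:
\begin{itemize}
\item $y$ has fewer than $q$ neighbours which are $I_i$-poor;
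\item the implication in Lemma~\ref{tanaka} holds for $y$ and $I_i$.
\end{itemize}
There are $\exp(O(\sqrt d\log d))$ pairs $(i,y)$. Also, by Lemma~\ref{poor} and translation invariance, $o$ is $I_1$-poor with probability at most $q/d$. So $\Pr(E)\ge1/5$, by Lemmas~\ref{poor} and~\ref{tanaka}.

Suppose that $E$ holds, and that $x_{i-1}$ is dormant, not $I_i$-poor, and at distance $i-1$ from $o$. The weights $a_{I_i}(w)$ of its neighbours sum to at least $5$, and each is at most $\delta/2$. Discard the neighbours closer to $o$ and, if $i<k$, those which are $I_{i+1}$-poor. This costs at most $(2k+q)\delta/2\le1$. The remaining neighbours of positive weight are dormant, so we can repeat the argument from each of them. Thus $\sum_\gamma\prod_ia_{I_i}(x_i)\ge4^k$ on $E$, which proves the claim.

\medskip
\noindent\underline{Claim 2}: $\Ex Z_x^2\le2^k\,\Ex Z_x$ for every $x$.
\smallskip

Let $\gamma$ and $\gamma'$ be geodesics ending at $x$ which differ in $j$ positions. If both are open, then deleting the $j$ rings at the vertices of $\gamma'\setminus\gamma$ does not change the process, and leaves $\gamma$ open. Applying Mecke's formula to these rings,
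$$\Pr(\gamma\textup{ and }\gamma'\textup{ are open})\;\le\;\delta^j\,\Pr(\gamma\textup{ is open}).$$
Fix $\gamma$ and sum over $\gamma'$. There are at most $2^k$ choices for the set of positions at which they agree. Between consecutive agreements at distance $\ell$ there are at most $\ell!$ choices for $\gamma'$, each contributing $\delta^{\ell-1}$, and $\ell!\,\delta^{\ell-1}\le(k\delta)^{\ell-1}\le1$. The claim follows.

\medskip
By Cauchy--Schwarz and the two claims,
$$\Ex|\D_{t_1}|\;\ge\;\sum_x\Pr(Z_x>0)\;\ge\;2^{-k}\sum_x\Ex Z_x\;\ge\;2^k/5.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{amplify}]
Choose $c_*>0$ so that $\eps:=e^{-c_*\sqrt d}\ge2^{-k/2}$ for all large $d$. If~\eqref{small} held at $p=1/2+\eps$, then by monotonicity it would hold for all $p\in[1/2,1/2+\eps]$. Lemma~\ref{spread} and~\eqref{russo} would then give $m(t_1)\ge2\eps\cdot2^k/5>1$, which is impossible. So $m(s)>K/\sqrt d$ for some $s\le t_1$.

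Whenever $t\le t_0$ and $m(t)\ge K/\sqrt d$, Chebyshev's inequality and~\eqref{var} give $\Pr(h_t(o)\le0)\le1/4$, and hence $\mu(t)\ge1/2$. By~\eqref{ode}, we have $m'\ge1/4$ as long as $K/\sqrt d\le m\le1/4$. Therefore $m(t_0)\ge\min\{1/4,(t_0-s)/4\}\ge t_0/8$.
\end{proof}

\section{From time $t_0$ to time $O(d^4)$}\label{after}

We next show that a constant bias leads to consensus on $\T$. Following the strategy of~\cite{Mor}, which builds on~\cite{Maj}, we confine the dangerous vertices to a sparse set that is closed under a bootstrap rule, and then erode this set. Lemma~\ref{conc} replaces the independence used there.

\begin{lemma}\label{consensus}
Let $p=\frac12+e^{-c_*\sqrt d}$. With probability at least $1-\exp(-d^4/2)$, every vertex of $\T$ is `$+$' at time $6d^4$.
\end{lemma}

\begin{proof}
Set $m_0=t_0/8$, $\Lambda=8/m_0$ and $P=A/2d$. Let $\xi(x)$ be $3-2h_{t_0}(x)/(m_0d)$ truncated to $[0,1]$. Thus $\xi(x)=1$ if $h_{t_0}(x)\le m_0d$, and $\xi(x)=0$ if $h_{t_0}(x)\ge3m_0d/2$. By Proposition~\ref{amplify} we have $\Ex h_{t_0}(x)\ge2m_0d$, so $\Ex\xi(x)=o(1)$ by~\eqref{var}.

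As a function of $\sigma_{t_0}$, the average $(P^4\xi)(x)$ is $v$-Lipschitz for $v=\Lambda P^5\one_x$, and $\|v\|\le C\Lambda d^{-5/2}$ by Lemma~\ref{ball}. Since $|\T|\le e^{d^2}$, Lemma~\ref{conc} shows that
\begin{equation}\label{sparse}
P^4\xi\le\Lambda^{-4}\quad\textup{everywhere},
\end{equation}
except with probability $C\exp(d^2-c\Lambda^{-10}d^5)$. Consider also the five consecutive periods of length $d^4$ beginning at time $t_0$. Except with probability $5\exp(d^2-d^4)$, every vertex has an up-ring in each period. Assume that both events hold, and define
$$\Psi=\sum_{j=0}^3\Lambda^jP^j\xi\qquad\textup{and}\qquad X_0=\{x:\Psi(x)\ge1\}.$$
By~\eqref{sparse}, $\Lambda P\Psi\le\Psi+1$. If $x$ has at least $m_0d/2$ neighbours in $X_0$, then $(P\Psi)(x)\ge2/\Lambda$, and so $x\in X_0$. Since also $\Psi\ge\xi$, every $x\notin X_0$ has $h_{t_0}(x)>m_0d$ and fewer than $m_0d/2$ neighbours in $X_0$.

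It follows that the field is positive outside $X_0$ until some vertex outside $X_0$ flips to `$-$'. There can thus be no first such flip after time $t_0$. So from the end of the first period onwards, all `$-$' spins lie in $X_0$.

Let $X_{j+1}$ be the set of vertices with at least $d$ neighbours in $X_j$. Once all `$-$' spins stay within $X_j$, the field stays positive outside $X_{j+1}$. By induction, from the end of period $j+1$ onwards all `$-$' spins lie in $X_j$. But $\one_{X_{j+1}}\le2P\one_{X_j}$, so by~\eqref{sparse},
$$\one_{X_4}\;\le\;16P^4\Psi\;\le\;64/\Lambda\;<\;1.$$
Hence $X_4$ is empty, as required.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proofsec}

It remains to transfer Lemma~\ref{consensus} to $\Z^d$. This step is the same as in~\cite[Section~5]{Mor}.

\begin{proof}[Proof of Theorem~\ref{main}]
By decreasing $c$, we may assume that $d$ is large. Let $p=\frac12+e^{-c_*\sqrt d}$, $T=6d^4$ and $L=3\cdot2^d$, and tile $\Z^d$ by blocks of side $L$. For each block $B$, let $B'$ be the concentric cube of side $n=5\cdot2^d$. Identify $B'$ with $\T$, and use the noise in $B'$ to run the torus dynamics as well. Call $B$ \emph{good} if both of the following hold:
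\begin{itemize}
\item every spin in the torus dynamics is `$+$' at time $T$;
\item there is no self-avoiding path in $B'$ with $r=2^d$ vertices along which clocks ring at increasing times in $[0,T]$.
\end{itemize}
The second condition fails with probability at most $n^d(2d)^r(2T)^r/r!\le e^{-r}$.

Away from the outermost layer of $B'$, the dynamics on $\Z^d$ and on the torus can first disagree at a vertex only when one of its clocks rings and they already disagree at a neighbour. Tracing such disagreements backwards, we see that the second condition forces the two processes to agree on $B$ up to time $T$. So every good block is entirely `$+$' at time $T$ in the dynamics on $\Z^d$.

Whether $B$ is good depends only on the noise in $B'$ up to time $T$. The cubes $B'$ are disjoint for blocks whose indices are at $\ell^\infty$-distance at least $2$. By Lemma~\ref{consensus}, each block fails to be good with the same probability, which is at most
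$$\exp(-d^4/2)+\exp(-2^d)\;<\;\eps_0(2L)^{-d^2},$$
since $(2L)^{d^2}=\exp(O(d^3))$. The configuration which is `$+$' exactly on the good blocks therefore satisfies the hypotheses of Theorem~\ref{FSSthm}. It lies below $\sigma_T$, and it is independent of the clocks after time $T$. By monotonicity, the system almost surely fixates at `$+$', and so $p_c(\Z^d)\le\frac12+e^{-c_*\sqrt d}$.
\end{proof}

\end{document}
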